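\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Normal forms and polynomial first integrals of metrisable Li\'enard differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the non-autonomous Li\'enard equations, polynomial in the dependent variable, whose Jacobi last multiplier is a power of a polynomial of degree at most two in the first derivative. The criterion of Demina and Nechitailo, which has to be examined for each equation separately, is replaced by two explicit normal forms. When the damping depends on the dependent variable, two independent invariants can occur for at most six values of the exponent, and each value is attained. We then list all metrisable Li\'enard equations with polynomial or rational coefficients. In the polynomial case the degree of mobility is $1$, $2$ or $6$. For the related Riemannian metrics we find the first integrals polynomial in momenta of every degree: they are generated by the Hamiltonian and the linear integrals.
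\end{abstract}

\section{Introduction}

The subject of this article is the family of Li\'enard differential equations
\begin{equation}\label{L}
y_{xx}=f(x,y)y_x+g(x,y).
\end{equation}
Put $z=y_x$ and $\mathcal X=\partial_x+z\partial_y+(fz+g)\partial_z$. Given $\alpha\in\mathbb C$, we call $H(x,y,z)$ an \emph{$\alpha$-invariant} if it is polynomial in $z$ and $\mathcal XH=-\alpha fH$. A $0$-invariant is a first integral. For $\alpha\ne0$ the function $H^{1/\alpha}$ is a Jacobi last multiplier. The dimension $d_\alpha$ of the space of $\alpha$-invariants of degree at most two is the \emph{index}. The value $\alpha=-2/3$ governs \emph{metrisability}, that is, whether the solutions are the unparameterized geodesics of a metric \cite{Lio,BDE}.

Demina and Nechitailo \cite{DN} reduced the search for invariants of degree at most two to an overdetermined linear system for three functions of $x$, and deduced that $d_\alpha\le6$. Their criterion tests a given equation. They solved it for autonomous equations, for $f\equiv0$, and in examples. Metrisability has also been settled for equations with the Painlev\'e property \cite{CD} and for several classes of autonomous oscillators \cite{AD,GS1,GS2}. Darboux multipliers of autonomous polynomial Li\'enard equations are classified in \cite{D23}, except for equations that are resonant at infinity.

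Our aim is to solve the criterion of \cite{DN} for all equations polynomial in $y$, with arbitrary holomorphic dependence on $x$, and then to pass from degree two to all degrees. We show that such an equation is metrisable exactly when a change of variables
\begin{equation}\label{T}
\tilde x=\xi(x),\qquad \tilde y=a(x)y+b(x),\qquad a\xi_x\ne0,
\end{equation}
brings it to one of the forms
\begin{gather}
y_{xx}=3P_yy_x+P_x-2PP_y,\tag{I}\label{I}\\
y_{xx}=\tfrac32\,pU_yy_x+p_xU+\tfrac12U_y(1-p^2U).\tag{II}\label{II}
\end{gather}
Here $P(x,y)$ is polynomial in $y$, $U(y)$ is a monic polynomial, and $p(x)$ is arbitrary. All Riemannian metrics come from \eqref{II}, and we find their first integrals polynomial in momenta without any bound on the degree. A generic metric has no non-trivial integrals of this kind \cite{KM}, but that result does not decide the question for a given metric. The tests of \cite{DN} cover degrees one and two.

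In Section \ref{S2} we obtain normal forms for every $\alpha$ and determine when $d_\alpha\ge2$ is possible. Section \ref{S3} treats metrisability for polynomial and rational coefficients. First integrals of arbitrary degree are the topic of Section \ref{S4}.

\section{Quadratic invariants and Jacobi last multipliers}\label{S2}

Let $\mathcal B$ be the ring of holomorphic functions on a disc in the $x$-plane. Our statements are local near a generic value of $x$: we freely pass to a smaller disc that avoids zeros and poles of the functions involved. A dot denotes $\partial_x$, a prime denotes $\partial_y$, and $\deg$ is the degree in $y$. Equations related by \eqref{T} are called \emph{equivalent}.

\begin{lemma}\label{basic}
Let $f$ and $g$ be holomorphic.
\begin{enumerate}
\item The leading coefficient of an $\alpha$-invariant depends only on $x$. If $f,g\in\mathcal B[y]$, then every $\alpha$-invariant is polynomial in $y$.
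\item Equivalent equations have isomorphic spaces of $\alpha$-invariants. An invariant of positive degree in $z$ can be made monic by \eqref{T}.
\item The function $z-P(x,y)$ is an $\alpha$-invariant if and only if
\begin{equation}\label{lin}
(\alpha+1)f=P',\qquad g=\dot P+PP'-fP.
\end{equation}
The function $(z-P)^2-U(x,y)$ is an $\alpha$-invariant if and only if
\begin{equation}\label{quad}
(\alpha+2)f=2P',\qquad g=\dot P+PP'-fP+\tfrac12U',\qquad \dot U+PU'+\alpha fU=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $H=\sum C_jz^j$ we have $C_{j-1}'=-\dot C_j-(j+\alpha)fC_j-(j+1)gC_{j+1}$, which gives the first statement.

Under \eqref{T} we get $\dot\xi\tilde f=f+\partial_x\log(a^2/\dot\xi)$. Hence $\tilde H=(\dot\xi/a^2)^\alpha H$ is an $\alpha$-invariant of the new equation. If $H$ has degree $j\ge1$, its leading coefficient is multiplied by $\dot\xi^{\,j+\alpha}a^{-j-2\alpha}$. The two exponents cannot both vanish.

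Finally, $\zeta=z-P$ satisfies $\mathcal X\zeta=(f-P')\zeta+g+fP-\dot P-PP'$. Comparing powers of $\zeta$ yields \eqref{lin} and \eqref{quad}.
\end{proof}

We write $\{S\}_+$ for the polynomial part of a Laurent series $S$ at $y=\infty$.

\begin{theorem}\label{normal}
Let $f,g\in\mathcal B[y]$ and $\deg f=N-1\ge1$. Equation \eqref{L} has a non-constant $\alpha$-invariant of degree at most two if and only if it is equivalent to one of the following equations.
\begin{enumerate}
\item $f=\Phi'$ and $g=(\beta+1)(\dot\Phi+\beta\Phi\Phi')$, where $\Phi\in\mathcal B[y]$ has degree $N$ and $\beta\in\{\alpha,\alpha/2\}$. An invariant is $z-(\beta+1)\Phi$ or its square, respectively.
\item $\alpha=-2n/(n+2N)$ for some integer $n\ge1$, and
\[
f=\Bigl(1+\frac n{2N}\Bigr)P',\qquad g=\dot P-\frac n{2N}PP'+\frac12U',\qquad P=pQ,\quad Q=\{U^{N/n}\}_+ .
\]
Here $p\in\mathcal B\setminus\{0\}$ is arbitrary, and $U=y^n+\sum_{j\le n-2}u_j(x)y^j$ solves
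\begin{equation}\label{flow}
\dot U=p\Bigl(\frac nNQ'U-QU'\Bigr).
\end{equation}
An invariant is $(z-P)^2-U$.
\end{enumerate}
Relation \eqref{flow} is a closed system of ordinary differential equations for $u_0,\dots,u_{n-2}$, so their initial values are arbitrary.
\end{theorem}

\begin{proof}
An invariant $r(x)$ satisfies $\dot r=-\alpha fr$. Since $f'\not\equiv0$, it is constant, and it is zero if $\alpha\ne0$. A monic invariant of degree one gives item 1 by \eqref{lin}. For $\alpha=-1$ we first remove $P=P(x)$ by a shift of $y$.

Let $(z-P)^2-U$ be an invariant. If $U\equiv0$, then $z-P$ is an $\alpha/2$-invariant, and item 1 holds. Otherwise put $n=\deg U$. The value $\alpha=-2$ would give $P'=0$, and the term $\alpha fU$ in \eqref{quad} could not cancel. Thus $\deg P=N$. The coefficient of $y^{n+N-1}$ in the last equation of \eqref{quad} gives $n(\alpha+2)+2\alpha N=0$. If $n=0$, then $\alpha=0$ and $z-P$ is a first integral, so item 1 holds again.

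Let $n\ge1$. The formulas for $\alpha$, $f$ and $g$ follow, and
\begin{equation}\label{Ueq}
\dot U=\frac nNP'U-PU'.
\end{equation}
Transformations with $\dot\xi=a^{1-n/(2N)}$ keep the invariant monic. They multiply the leading coefficient of $U$ by $a^{n/N-n}$. A choice of $a$ and $b$ therefore gives $U=y^n+O(y^{n-2})$.

Write $P=pU^{N/n}+R$, where $R$ is a Laurent series of degree $d<N$. The term $pU^{N/n}$ cancels in \eqref{Ueq}. If $R\ne0$, the right-hand side has degree exactly $n+d-1$, because $n(d/N-1)\ne0$. As $\deg\dot U\le n-2$, we get $d\le-1$. Hence $P=pQ$.

Conversely, $Q-U^{N/n}=O(1/y)$, so the right-hand side of \eqref{flow} has degree at most $n-2$. The system is thus closed, and its solutions satisfy \eqref{quad}.
\end{proof}

Truncated fractional powers are a standard way of writing Lax flows \cite{GD}. The flow \eqref{flow} is stationary when $n$ divides $N$. In other cases it may produce transcendental coefficients.

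\medskip
\noindent\textbf{Example 1.} Take $N=2$, $n=3$, $p=1$. Then \eqref{flow} reads $\dot u_1=3u_0$, $\dot u_0=-2u_1^2/3$. Hence $u_1=-3\wp$, where $\ddot\wp=6\wp^2$. The equation
\[
y_{xx}=\tfrac72yy_x-\tfrac32y^3+\tfrac32y^2+3\wp y-\tfrac32\wp-2\dot\wp
\]
has the Jacobi last multiplier $\bigl[(z-y^2+2\wp)^2-y^3+3\wp y+\dot\wp\bigr]^{-7/6}$.

\medskip
The ratio of two independent $\alpha$-invariants is a first integral. This happens only for a few exponents.

\begin{theorem}\label{six}
Let $f,g\in\mathcal B[y]$ and $\deg f=N-1\ge1$. If $d_\alpha\ge2$, then
\[
\alpha\in\Bigl\{0,\ -\frac1{N+1},\ -\frac2{N+1},\ -\frac23,\ -\frac{2N+2}{3N+1},\ -1\Bigr\}.
\]
Each of these values occurs for every $N\ge2$.
\end{theorem}

\begin{proof}
Let $\alpha\ne0$ and $f=N\varphi y^{N-1}+\cdots$. Suppose first that all invariants counted by $d_\alpha$ have degree one. Normalize one of them to $\zeta=z-P$ and write another as $s(x)\zeta+b(x,y)$. Then $b'=-\dot s$ and $\dot b+Pb'+\alpha fb=0$. If $\dot s=0$, then $b=0$ and the invariants are dependent. Otherwise the coefficient of $y^N$ gives $(N+1)\alpha+1=0$.

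Now let $H=\zeta^2-U$ be an invariant, and write another as $l(x)H+L\zeta+b$. With $\lambda=-\dot l$ we obtain
\[
L'=\lambda,\qquad b'=-\dot L-\lambda P-\tfrac\alpha2fL,\qquad \dot b+Pb'+\alpha fb=-\lambda U-\tfrac12LU'.
\]
If $L=0$, then $\lambda=b=0$ and the invariants are dependent.

If $\lambda\ne0$, the coefficient of $y^{2N}$ in $\dot b+Pb'+\alpha fb$ is a nonzero multiple of
\[
\bigl((N+1)\alpha+2\bigr)\bigl((3N+1)\alpha+2N+2\bigr).
\]
If $\lambda=0$ and $L\ne0$, the coefficient of $y^{2N-1}$ is a nonzero multiple of $3\alpha+2$. In both cases there are no higher terms. Either the coefficient vanishes, or $\deg U=2N$. In the latter case $\alpha=-1$ by the proof of Theorem \ref{normal}.

For the last statement take $y_{xx}=(N+c)y^{N-1}y_x-cy^{2N-1}$ and $\zeta=z-y^N$, so that $\mathcal X\zeta=cy^{N-1}\zeta$. The following pairs realize the six values in the order listed:
\begin{itemize}
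\item $1$ and $\zeta$ for $c=0$;
\item $\zeta$ and $x\zeta-y$ for $c=1$;
\item $\zeta^2$ and $(x\zeta-y)^2$ for $c=1$;
\item $\zeta^2$ and $2z-y^N$ for $c=N/2$;
\item $\zeta^2$ and $x\zeta^2-y\zeta-\frac{N-1}{2N+2}y^{N+1}$ for $c=(N+1)/2$;
\item $z$ and $z\zeta$ for $c=0$.\qedhere
\end{itemize}
\end{proof}

\section{Metrisability problem}\label{S3}

We use Liouville's theorem \cite{Lio,BDE} in the form given in \cite{DN}. The metrics whose geodesics solve \eqref{L} are exactly
\[
ds^2=\Delta^{-2}(C_2\,dx^2+2C_1\,dx\,dy+C_0\,dy^2),
\]
where $C_0z^2+2C_1z+C_2$ is a $(-2/3)$-invariant with $\Delta=C_0C_2-C_1^2\ne0$. The index $d_{-2/3}$ is the \emph{degree of mobility}.

\begin{theorem}\label{metr}
Let $f,g\in\mathcal B[y]$. Equation \eqref{L} is metrisable if and only if it is equivalent to \eqref{I} with $P\in\mathcal B[y]$, or to \eqref{II} with a monic $U\in\mathbb C[y]$ and $p\in\mathcal B$. Up to \eqref{T} and a constant factor, every related metric with $g_{22}\equiv0$ is $dx\,(dy-P\,dx)$, and every other related metric is
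\begin{equation}\label{metric}
ds^2=\Bigl(\frac{dy}{U}-p\,dx\Bigr)^2-\frac{dx^2}{U}.
\end{equation}
\end{theorem}

\begin{proof}
If $g_{22}\equiv0$, the invariant has degree one. Normalizing it to $z-P$, we obtain \eqref{I} from \eqref{lin}. Otherwise normalize it to $(z-P)^2-U$, so that $\Delta=-U\not\equiv0$.

If $\deg f\ge1$, the proof of Theorem \ref{normal} applies with $n=N$. Then $Q=U$, and \eqref{flow} gives $\dot U=0$. This is \eqref{II}.

If $f'\equiv0$, then $P$ is linear in $y$. Choose $ay+b$ to be a first integral of $y_x=P$ and put $\dot\xi=a^{1/2}$. This keeps the invariant monic and makes $P=0$. Now \eqref{quad} gives $f=0$ and $\dot U=0$. A constant rescaling of $x$ makes $U$ monic, and we get \eqref{II} with $p=0$.

Conversely, $z-P$ and $(z-pU)^2-U$ are non-degenerate invariants of \eqref{I} and \eqref{II}. They give the stated metrics.
\end{proof}

\begin{remark}
Let a metrisable equation have $f=f_0y^{N-1}+\cdots$ with $N\ge2$. The normal forms show that
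\[
g=-\frac{2f_0^2}{9N}\,y^{2N-1}+\cdots.
\]
In the autonomous case such equations are resonant at infinity in the sense of \cite{D23}. The formula also shows that the van der Pol and Duffing--van der Pol equations remain non-metrisable under any forcing and any dependence of their coefficients on $x$. Equations \eqref{II} with constant $p$ have $x$-independent metrics and belong to the class studied in \cite{GS1}.
\end{remark}

For $f'\equiv0$ the proof does not use that $g$ is polynomial. Such an equation is metrisable exactly when it is equivalent to $y_{xx}=g(y)$, in agreement with \cite[Section 5]{DN}. The next theorem therefore completes the rational case.

\begin{theorem}\label{rational}
Let $f$ and $g$ be rational in $y$ over $\mathcal B$, and let $f'\not\equiv0$. Equation \eqref{L} is metrisable if and only if it is equivalent to \eqref{I} with $P$ rational in $y$, or to
\[
y_{xx}=\tfrac32P'y_x+\dot P-\tfrac12PP'+\tfrac12U',\qquad P=-\frac{\dot w}{w'},\quad U=\frac1{w'}.
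\]
Here $w=R(x,y)+\sum_jc_j\log(y-y_j(x))$, where $R$ is rational in $y$, $c_j\in\mathbb C$, $y_j\in\mathcal B$, and $w'\not\equiv0$. In the second case a related metric has the semigeodesic form $dw^2-w'dx^2$.
\end{theorem}

\begin{proof}
The coefficients of an invariant are found by successive integrations in $y$. They therefore continue analytically along all paths that avoid the poles of $f$ and $g$. Let $\mathsf M$ be the monodromy around one pole, and let $r(x)$ be $2\pi i$ times the residue of $f$ there. The operator $\mathsf M-1$ acts on $(-2/3)$-invariants. No nonzero invariant depends on $x$ alone.

An invariant $s(x)(z-P)$ has $P'=f/3+\dot s/s$, so $\mathsf M-1$ sends it to $-sr/3$. Its existence thus forces $r=0$. An invariant $(z-P)^2-U$ is sent to $-\frac43rz+b(x,y)$, and the previous case again forces $r=0$. Hence $P$ is rational. In the second case $U'$ is rational by \eqref{quad}. Then $(\mathsf M-1)U$ is an invariant depending only on $x$, so it vanishes and $U$ is rational.

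For $\alpha=-2/3$ the last equation of \eqref{quad} says that the form $(dy-P\,dx)/U$ is closed. Its primitive is $w=R+\sum c_j(x)\log(y-y_j)$. Since $\dot w$ is rational in $y$, the $c_j$ are constant. The converse follows from \eqref{lin} and \eqref{quad}.
\end{proof}

\section{First integrals polynomial in momenta}\label{S4}

Consider equation \eqref{II}. Metric \eqref{metric} has the form $dw^2-dx^2/U$ with $\partial_w=U\partial_y$, so its curvature is $UU''/2-U'^2/4$. This is constant for $\deg U\le2$. From now on, after a translation of $y$,
\[
U=y^N+\sum_{j\le N-2}u_jy^j,\qquad N\ge3.
\]
Put $\zeta=z-pU$ and $H_0=\zeta^2-U$. In the variables $x,y,\zeta$ the operator $\mathcal X-kf/3$ is
\[
D_k=\partial_x+(pU+\zeta)\partial_y+\tfrac12U'\bigl((1+p\zeta)\partial_\zeta-kp\bigr).
\]
Let $V_k$ be its kernel on polynomials of degree at most $k$ in $\zeta$.

A homogeneous polynomial of degree $k$ in the velocities can be written as $F(x,y,z)(dx/dt)^k$. The squared speed $\Delta^{-2}H_0(dx/dt)^2$ is conserved along geodesics. So the polynomial is a first integral of the geodesic flow exactly when $\mathcal X(\Delta^kF/H_0^{k/2})=0$, that is, when $\Delta^kF\in V_k$. This correspondence respects products and sends twice the Hamiltonian to $H_0$. For constant $p$ it sends the linear integral generated by $\partial_x$ to $1+p\zeta$.

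\begin{theorem}\label{all}
Let $N\ge3$. If $p$ is constant, then $V_k$ has the basis $(1+p\zeta)^{k-2j}H_0^j$, $0\le j\le k/2$. If $p$ is not constant, then $V_k=\mathbb CH_0^{k/2}$ for even $k$ and $V_k=0$ for odd $k$.
\end{theorem}

The proof has two stages. Expansions at $y=\infty$, based on the method of Puiseux series \cite{D18,D23}, show that an additional integral forces $p$ to solve a differential equation independent of $k$. Its solutions reach a regime in which $p$ varies slowly. There an algebraic version of first-order averaging \cite{AKN} gives a contradiction.

In the four lemmas below $p\ne0$. We set
\[
\varrho=1/p,\qquad K=\zeta+\varrho,\qquad E=K^2-H_0=U+2\varrho\zeta+\varrho^2 .
\]
Then
\begin{equation}\label{KE}
D_2H_0=0,\qquad D_1K=\dot\varrho,\qquad D_2E=2\dot\varrho K.
\end{equation}
For a polynomial or a formal series $H=\sum_{i\ge0}a_i(x,y)\zeta^{k-i}$, the equation $D_kH=0$ means that $a_0'=0$ and
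\begin{equation}\label{rec}
a_{i+1}'+\dot a_i+p\Bigl(Ua_i'-\frac i2U'a_i\Bigr)+\frac{k-i+1}2U'a_{i-1}=0,\qquad i\ge0,
\end{equation}
where $a_{-1}=0$. We call $H$ \emph{admissible} if each $a_i$ is a polynomial in $y$ with $\deg a_i\le iN/2$.

Assign weight $1$ to $y$ and weight $N$ to $\zeta$. The leading part $D^0$ of $D_k$ raises weights by $N-1$, and
\begin{equation}\label{D0}
D^0(y^j\zeta^{k-i})=jy^{j-1}\zeta^{k-i+1}+p\Bigl(j-\frac{iN}2\Bigr)y^{j+N-1}\zeta^{k-i}.
\end{equation}

\begin{lemma}\label{root}
Let $0\ne H\in V_k$, and let $q$ be the least index with $a_q\ne0$. Then $H$ is admissible and $2q\le k$. If $q=0$, then $a_0$ is constant. If $q\ge1$, there is an admissible series $\mathcal E=\sum_{i\ge1}e_i\zeta^{2-i}$ with $D_2\mathcal E=0$ and $e_1^q=a_q$.
\end{lemma}

\begin{proof}
Choose $i$ for which $\deg a_i-iN/2$ is largest. If this number is not zero, the third term of \eqref{rec} has degree $\deg a_i+N-1$, which exceeds the degrees of the other terms. So the number is zero and $H$ is admissible.

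The component of highest weight of $H$ is killed by $D^0$. By \eqref{D0}, its monomial with the least $i$ has $j=0$. Since $a_q=a_q(x)$ and the weight is maximal, that monomial is $a_q\zeta^{k-q}$. Formula \eqref{D0} then determines the other monomials, and the component equals
\begin{equation}\label{top}
a_q\zeta^{k-2q}(\zeta+py^N/2)^q .
\end{equation}
It is a polynomial, so $2q\le k$.

If $q=0$, then \eqref{rec} gives $a_1'=-\dot a_0$. The coefficient of $y^N$ in $a_2'$ is then $p\dot a_0(1-N/2)$. Admissibility forces $\dot a_0=0$.

Let $q\ge1$. Factor $H$ as a polynomial in $\zeta$ over Puiseux series in $1/y$, with coefficients algebraic over $\mathcal B$. By \eqref{top}, $q$ roots begin with $-py^N/2$, and the other $k-2q$ roots $Z_j$ have degree less than $N$. In fact $\deg Z_j\le N/2$. Otherwise $a_{2q}Z_j^{k-2q}$ would dominate all other terms of $H(Z_j)$, by \eqref{top} for $i<2q$ and by admissibility for $i>2q$.

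Since $H$ divides $\mathcal XH$, every root $Z$ solves $\dot Z+(pU+Z)Z'=\frac12U'(1+pZ)$. Suppose that two of the $q$ large roots, $Z$ and $\tilde Z$, differ by $W\ne0$ of degree $d<N$. Then
\[
\dot W+(pU+Z)W'+(\tilde Z'-pU'/2)W=0.
\]
The leading coefficient gives $d/2-N=0$, which is impossible. So there is a single large root $Z$, of multiplicity $q$.

Expand in powers of $1/\zeta$ the function
\[
\mathcal E=\bigl(HH_0^{\,q-k/2}\bigr)^{1/q}
=a_q^{1/q}(\zeta-Z)\prod_j\Bigl(1-\frac{Z_j}\zeta\Bigr)^{1/q}\Bigl(1-\frac U{\zeta^2}\Bigr)^{1-k/(2q)} .
\]
The first expression shows that $D_2\mathcal E=0$ and that the $e_i$ are polynomials in $y$. The second shows that $\deg e_i\le iN/2$.
\end{proof}

Introduce the functions
\[
\mu=p^{-1/(2N-1)},\qquad \ell=\dot\mu/\mu,\qquad m=u_1p,\qquad \gamma=\ddot\mu+(N-1)m\dot\mu .
\]

\begin{lemma}\label{ode}
In the setting of Lemma \ref{root}, $a_q$ is a constant multiple of $\mu^q$. If $q\ge1$ and $p$ is not constant, then $\gamma=0$ for $N\ne4$, while for $N=4$
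\begin{equation}\label{four}
34\dot\gamma=(116\ell-75m)\gamma .
\end{equation}
If $p$ is constant, then $V_k$ is spanned by $K^{k-2j}H_0^j$, $0\le j\le k/2$.
\end{lemma}

\begin{proof}
Let $q\ge1$. For the moment let $\mu$ denote $e_1$. We shall see that it is a constant multiple of the function defined above.

Put $A=p\mu/2$. By \eqref{rec}, $e_2-AU+\dot\mu y$ depends only on $x$. The series $E^2/H_0=4\varrho^2+O(1/\zeta)$ is admissible. So for a suitable $B(x)$ we have
\[
\mathcal E=AE-\dot\mu y+BE^2/H_0+T,
\]
where $T$ is admissible and contains only monomials $y^j\zeta^{2-i}$ with $i\ge3$. By \eqref{KE},
\begin{equation}\label{Teq}
\begin{gathered}
D_2T=r-\frac{\dot BE^2+4B\dot\varrho EK}{H_0},\\
r=\sum_jr_jy^j=(p\dot\mu-\dot A)U-p\dot\mu yU'+\ddot\mu y-\partial_x(A\varrho^2).
\end{gathered}
\end{equation}
The fraction has weight at most $0$. Also $\deg r\le N$ and $r_{N-1}=0$.

Let $T_w$ be the component of $T$ of weight $w$. It is a finite sum. Suppose that $T_w\ne0$ and $D^0T_w=cy^{w+N-1}$. Applying \eqref{D0} to the monomials with the largest and the least $i$, we find:
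\begin{itemize}
\item[(a)] $w$ is an integer multiple of $N/2$, since the last monomial has $j=iN/2$;
\item[(b)] if $c=0$, then $w\le-N$, since the first monomial has $j=0$.
\end{itemize}
Suppose that the highest weight $w$ of $T$ exceeds $1-N$. Then \eqref{Teq} gives $D^0T_w=r_{w+N-1}y^{w+N-1}$. By (b), $r_{w+N-1}\ne0$, so $w\le1$ and $w\ne0$. By (a), $w=-N/2$. In all cases, therefore, $T$ has weight at most $-N/2$. Consequently
\[
r_j=0\qquad\text{for }j>N/2-1.
\]
The equation $r_N=0$ reads $\dot p/p=-(2N-1)\dot\mu/\mu$. This proves the first statement.

If $p$ is constant, then so is $a_q$. Subtracting a multiple of $K^{k-2q}E^q\in V_k$ from $H$ increases $q$. The last statement follows by induction.

Now let $\dot\mu\ne0$. We have $r_1=\gamma$ and $r_j=(N-j)u_jp\dot\mu$ for $2\le j\le N-2$. Hence $u_j=0$ for $j>\max(1,N/2-1)$. For $N=3$ we already have $r_1=0$. For $N\ge5$ the operator $D_2-D^0$ raises weights by at most $N/2-2$, so $(D_2-D^0)T$ has weight at most $-2$. Thus $D^0T_{2-N}=\gamma y$. Since $2-N$ is not a multiple of $N/2$, property (a) gives $\gamma=0$.

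It remains to treat $N=4$, where $U=y^4+u_1y+u_0$. By (b), the equation $D^0T_{-2}=\gamma y$ has only one solution, namely
\[
T_{-2}=\frac\gamma2\Bigl(y^2\zeta^{-1}+\frac23py^6\zeta^{-2}+\frac2{15}p^2y^{10}\zeta^{-3}\Bigr).
\]
We have $D_2=D^0+D^1+\cdots$, where $D^1=\partial_x+m(y\partial_y+\frac12\zeta\partial_\zeta-1)$ and the omitted terms lower the weight. The right-hand side of \eqref{Teq} has no terms of weight $-2$. Therefore $D^1T_{-2}=-D^0T_{-5}$.

The admissible monomials of weight $-5$ are $y^3\zeta^{-2}$, $y^7\zeta^{-3}$ and $y^{11}\zeta^{-4}$. The last cannot occur, because its image contains $-py^{14}\zeta^{-4}$. The images of the first two are
\[
3y^2\zeta^{-1}-5py^6\zeta^{-2},\qquad 7y^6\zeta^{-2}-3py^{10}\zeta^{-3}.
\]
Writing $2D^1T_{-2}=c_0y^2\zeta^{-1}+c_1py^6\zeta^{-2}+c_2p^2y^{10}\zeta^{-3}$, we thus get $5c_0+3c_1+7c_2=0$. Since $\dot p=-7\ell p$,
\[
c_0=\dot\gamma+\tfrac12m\gamma,\qquad c_1=\tfrac23\bigl(\dot\gamma+(4m-7\ell)\gamma\bigr),\qquad c_2=\tfrac2{15}\bigl(\dot\gamma+(\tfrac{15}2m-14\ell)\gamma\bigr).
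\]
Substitution gives \eqref{four}.
\end{proof}

Put $\omega=\varrho^{1-2/N}$. Since $\varrho=\mu^{2N-1}$, this is a positive power of $\mu$.

\begin{lemma}\label{puiseux}
Suppose that $p$ is not constant and that $V_k$ has a nonzero element with $a_0=0$. Then, possibly after replacing $p$ by another non-constant function, the following holds. The function $\ell$ and the coefficients of some nonzero $H\in V_k$ with $a_0=0$ continue to Puiseux series in $1/\mu$, and $\ell=o(\omega)$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
For fixed $q$, admissible polynomials in $y,\zeta$ with $a_0=\dots=a_{q-1}=0$ form a finite-dimensional space. On functions of $x$ with values in this space, $D_kH=0$ is a system $\dot H=MH$, $C_0H=0$. The matrices $M$ and $C_0$ are polynomial in $p$.

Put $C_{j+1}=\dot C_j+C_jM$, and let $\mathbb K$ be the differential field generated over $\mathbb C$ by $\mu$. Every solution lies in the common kernel of the $C_j$. This kernel is defined over $\mathbb K$ and is stable under $\partial_x-M$. Its dimension therefore equals the dimension of the space of solutions.

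Take the largest $q$ for which a nonzero solution exists. By Lemma \ref{ode} the space of solutions is a line, spanned by some $H$ with $a_q=\mu^q$. So $H$ is proportional to a vector over $\mathbb K$. As $a_q\in\mathbb K$, all coefficients of $H$ lie in $\mathbb K$.

If $\gamma=0$, then $\dot\mu=c+\frac12u_1\mu^{2-2N}$ with $c\in\mathbb C$. Hence $\mathbb K=\mathbb C(\mu)$ and $\ell=O(1/\mu)$, and we are done.

Let $N=4$ and $\gamma\ne0$, so that $\omega=\mu^{7/2}$. With $\delta=\gamma/\mu$ and $m=u_1\mu^{-7}$, Lemma \ref{ode} gives
\begin{equation}\label{sys}
\dot\ell=\delta-\ell^2-3m\ell,\qquad \dot m=-7\ell m,\qquad \dot\delta=\Bigl(\frac{41}{17}\ell-\frac{75}{34}m\Bigr)\delta .
\end{equation}
Thus $\mathbb K=\mathbb C(\mu,\ell,\delta)$. Let $\Sigma$ be the Zariski closure of our trajectory in $\{(\mu,\ell,\delta):\mu\ell\ne0\}$. It is irreducible and invariant under the flow.

The existence of a nonzero solution with $a_0=0$ is expressed by the vanishing of minors of the stacked matrices $C_j$. These minors are polynomials in $\mu^{\pm1},\ell,\delta$, so they vanish on $\Sigma$. Hence the preceding argument applies to every trajectory in $\Sigma$. It suffices to find one on which $\ell$ and $\delta$ are Puiseux series in $1/\mu$ and $\ell=o(\mu^{7/2})$.

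For $\sigma=m/\ell$ and $\tau=\delta/\ell^2$ we get
\[
\mu\frac{d\sigma}{d\mu}=\sigma(-6+3\sigma-\tau),\quad
\mu\frac{d\tau}{d\mu}=\tau\Bigl(\frac{75}{17}+\frac{129}{34}\sigma-2\tau\Bigr),\quad
\mu\frac{d\ell}{d\mu}=\ell(\tau-1-3\sigma).
\]
Let $\Gamma$ be the Zariski closure of the image of $\Sigma$ in the $(\sigma,\tau)$-plane. It is irreducible, invariant, and not contained in $\{\tau=0\}$. If $\Gamma$ is a point, then either $\sigma\ne0$ and $\ell=c\mu^{-7}$, or $(\sigma,\tau)=(0,75/34)$ and $\ell=c\mu^{41/34}$. Both cases are as required.

Otherwise we claim that $\Gamma$ contains the point $S=(0,75/34)$. This is clear if $\Gamma$ is the plane or the line $\sigma=0$. For any other curve, clear the denominators in its equation. We obtain a Darboux polynomial of \eqref{sys} that is not divisible by $m$ and is homogeneous when $\ell,m,\delta$ have degrees $1,1,2$. Its restriction to $m=0$ is a non-constant product of factors $\ell$ and $\delta-c\ell^2$, each defining an invariant curve. By \eqref{sys}, only $\delta=0$ and $\delta=75\ell^2/34$ are invariant. So $\Gamma$ passes through $(0,0)$ or $S$. The origin is a saddle with eigenvalues $-6$ and $75/17$, and its only invariant analytic branches are the two axes \cite{IY}. This proves the claim.

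The point $S$ is a non-resonant node with eigenvalues $-279/34$ and $-150/34$. By Poincar\'e's linearization theorem \cite{IY}, on every trajectory close to $S$ the functions $\sigma$ and $\tau$ are convergent series in $\mu^{-1/34}$ that tend to $S$. Then $\ell=c\mu^{41/34}(1+o(1))$ is a Puiseux series, and so is $\delta$. The image of $\Sigma$ contains a Zariski open subset of $\Gamma$, so $\Sigma$ contains such a trajectory.
\end{proof}

\begin{lemma}\label{average}
Let $k$ be even, and let $\ell\ne0$ be a Puiseux series in $1/\mu$ with $\ell=o(\omega)$. If the coefficients of $H\in V_k$ are Puiseux series in $1/\mu$, then $H\in\mathbb CH_0^{k/2}$.
\end{lemma}

\begin{proof}
Set $y=\varrho^{2/N}Y$ and $\zeta=\varrho Z$. The symbols $O$ and $o$ will refer to the largest power of $\mu$ in the coefficients of a polynomial in $Y,Z$. The dot still denotes $\partial_x$ at fixed $y,\zeta$, so $\dot G=O(\ell G)$ for every such polynomial $G$. We have
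\[
D_k=\partial_x+\omega\hat D,\qquad \hat D=\hat D_0+o(1),\qquad
\hat D_0=(Y^N+Z)\partial_Y+\tfrac N2Y^{N-1}\bigl((1+Z)\partial_Z-k\bigr).
\]
Also $K/\varrho=\kappa$ and $H_0/\varrho^2=h+o(1)$, where $\kappa=1+Z$ and $h=Z^2-Y^N$.

Let $H\ne0$. The polynomial $K^{k-2q}E^q$ has degree $k-q$ in $\zeta$, with leading coefficient independent of $y$. Hence we can write
\[
H=\Psi+G,\qquad \Psi=\sum_jc_j(x)K^{k-2j}H_0^j,
\]
where $G$ is admissible and contains none of the monomials $\zeta^{k-q}$, $0\le q\le k/2$. By Lemma \ref{root} with $p=1$ and $U=y^N$, the operator $\hat D_0$ is injective on such polynomials.

By \eqref{KE}, $\hat D\Psi=0$, so $\omega\hat DG=-\dot H$. Therefore $G=O(\ell H/\omega)=o(H)$. For some $e\in\mathbb Q$ we then have
\[
c_j=\varrho^e(c_j^0+o(1)),\qquad \Psi_0=\sum_jc_j^0\kappa^{k-2j}h^j\ne0 .
\]
Since $\dot K=\dot\varrho$, $\dot H_0=0$ and $\dot G=o(\ell H)$,
\[
\dot H=\dot\varrho\,\varrho^{e+k-1}\bigl(e\Psi_0+\partial_\kappa\Psi_0+o(1)\bigr),
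\]
where $\partial_\kappa$ is taken at fixed $h$. The leading term of $\omega\hat DG=-\dot H$ yields an admissible polynomial $G_0$ with constant coefficients such that
\begin{equation}\label{hom}
\hat D_0G_0=e\Psi_0+\partial_\kappa\Psi_0 .
\end{equation}

We examine \eqref{hom} at two places. Near $(Y,Z)=(1,-1)$ the functions $\kappa,h$ are local coordinates, and
\[
\hat D_0=\tfrac N2Y^{N-1}(\kappa\partial_\kappa+2h\partial_h-k),\qquad Y^N=1-2\kappa+\kappa^2-h .
\]
Give $\kappa$ degree $1$ and $h$ degree $2$. Then $Y^{1-N}\hat D_0G_0$ has no Taylor terms of degree $k$. Since $Y^{1-N}=1+\frac{2(N-1)}N\kappa+\cdots$, this means that
\[
e\Psi_0+\frac{2(N-1)}N\,\kappa\,\partial_\kappa\Psi_0=0.
\]
So $\Psi_0=c\kappa^nh^j$ is a monomial, with $c\ne0$, $n+2j=k$ and $e=-2n(N-1)/N$.

Next write $G_0=\sum g_i(Y)Z^{k-i}$. The coefficient of $Z^k$ in \eqref{hom} gives $g_1'=ce$. The coefficient of $Z^{k-1}$ then shows that $g_2'$ contains the term $ce(N/2-1)Y^N$. As $\deg g_2\le N$, we get $e=0$, and so $n=0$.

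Thus every nonzero $H$ in the lemma has the form $\varrho^k(ch^{k/2}+o(1))$ with $c\ne0$. The difference $H-cH_0^{k/2}$ is $o(\varrho^k)$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Lemma \ref{ode} covers constant $p\ne0$.

Let $p$ be non-constant, and suppose that some $H\in V_k$ is not of the stated form. If $k$ is odd, replace $H$ by $H^2$. This is not a multiple of $H_0^k$, because $H_0$ has simple roots in $\zeta$. So we may take $k$ even. Subtracting $a_0H_0^{k/2}$, we may also assume that $a_0=0$. Lemmas \ref{puiseux} and \ref{average} now give a nonzero multiple of $H_0^{k/2}$ with $a_0=0$, a contradiction.

Finally, let $p\equiv0$. Give $y$ weight $2$ and $\zeta$ weight $N$. The leading part of $D_k$ is $B_0=\zeta\partial_y+\frac N2y^{N-1}\partial_\zeta$. It raises weights by $N-2$, and its polynomial first integrals are the polynomials in $\zeta^2-y^N$. So $H=l(x)H_0^j+G$, where $G$ has weight less than $2Nj$ and $D_kG=-\dot lH_0^j$.

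If $\dot l\ne0$, the top component $G_0$ of $G$ has weight at least $2Nj-N+2$. It is therefore not killed by $B_0$, and $B_0G_0=-\dot l(\zeta^2-y^N)^j$. On the curve $\zeta^2-y^N=1$ this says that $dG_0=-\dot l\,dy/\zeta$. But for $N\ge3$ the form $dy/\zeta$ is a nonzero holomorphic differential on the compactified curve, so it is not exact. Thus $l$ is constant, and induction on the weight finishes the proof.
\end{proof}

\begin{corollary}
Suppose that the geodesics of an analytic metric with $g_{22}\ne0$, for example a Riemannian one, solve \eqref{L} with $f,g\in\mathcal B[y]$. Then every local analytic first integral polynomial in momenta is a polynomial in the Hamiltonian and the linear first integrals.
\end{corollary}

\begin{proof}
By Theorem \ref{metr} the metric reduces to \eqref{metric}. For $\deg U\ge3$ apply Theorem \ref{all} to the homogeneous components of the integral. For $\deg U\le2$ the curvature is constant, and then every Killing tensor is a polynomial in Killing vectors \cite{Th}.
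\end{proof}

\begin{corollary}
Let \eqref{L} be metrisable, with $f,g\in\mathcal B[y]$. Its degree of mobility is $6$ if it is equivalent to \eqref{II} with $\deg U\le2$. It is $2$ if the equation is equivalent to \eqref{II} with $\deg U\ge3$ and constant $p$. In all other cases it is $1$.
\end{corollary}

\begin{proof}
Metrics of constant curvature have degree of mobility $6$ \cite{BDE}. For the other equations \eqref{II} use Theorem \ref{all} with $k=2$.

Consider \eqref{I}. If $\deg P\le1$, it is linear and hence equivalent to $y_{xx}=0$, which is of type \eqref{II}. If it has an invariant of degree two, adding a generic multiple of $z-P$ makes that invariant non-degenerate. The equation is then again equivalent to \eqref{II}. In the remaining case the first paragraph of the proof of Theorem \ref{six} gives $d_{-2/3}=1$.
\end{proof}

\noindent\textbf{Example 2.} Take $U=y^N-1$ with $N\ge3$, and $p=x$. The metric
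\[
ds^2=\Bigl(\frac{dy}{1-y^N}+x\,dx\Bigr)^2+\frac{dx^2}{1-y^N}
\]
is positive definite in the strip $|y|<1$. On every connected open subset of the strip, its analytic first integrals polynomial in momenta are polynomials in the Hamiltonian.

\section{Conclusion}

For equations polynomial in $y$, the conditions of \cite{DN} have been solved for every exponent $\alpha$ when $f$ depends on $y$. The metrisable equations have been listed for both polynomial and rational coefficients. In the polynomial case we have found the degree of mobility and, for all Riemannian metrics, the full algebra of first integrals polynomial in momenta.

Two questions are not settled here. Theorem \ref{all} says nothing about integrals of degree greater than two for those equations \eqref{I} that are not equivalent to \eqref{II}; their metrics are indefinite. Also, the class of coefficients in \cite{DN} allows fractional powers and logarithms of $y$. Lemma \ref{basic} remains valid in that class, but our normal forms do not cover it.

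\begin{thebibliography}{99}
\bibitem{AD} S. V. Agapov and M. V. Demina, Integrable geodesic flows and metrisable second-order ordinary differential equations, J. Geom. Phys. 199 (2024), 105168.
\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, Mathematical Aspects of Classical and Celestial Mechanics, 3rd ed., Springer, 2006.
\bibitem{BDE} R. Bryant, M. Dunajski and M. Eastwood, Metrisability of two-dimensional projective structures, J. Differential Geom. 83 (2009), 465--499.
\bibitem{CD} F. Contatto and M. Dunajski, Metrisability of Painlev\'e equations, J. Math. Phys. 59 (2018), 023507.
\bibitem{D18} M. V. Demina, The method of Puiseux series and invariant algebraic curves, arXiv:1810.01241.
\bibitem{D23} M. V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, Stud. Appl. Math. 150 (2023), 755--817.
\bibitem{DN} M. V. Demina and V. G. Nechitailo, Jacobi last multipliers and metrisability of Li\'enard differential equations, arXiv:2610.29597.
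\bibitem{GD} I. M. Gelfand and L. A. Dickey, Fractional powers of operators and Hamiltonian systems, Funct. Anal. Appl. 10 (1976), 259--273.
\bibitem{GS1} J. Gin\'e and D. Sinelshchikov, On the geometric and analytical properties of the anharmonic oscillator, arXiv:2401.12316.
\bibitem{GS2} J. Gin\'e and D. Sinelshchikov, Metrisable oscillators and (super)integrable two-dimensional metrics, arXiv:2603.28148.
\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, Lectures on Analytic Differential Equations, American Mathematical Society, 2008.
\bibitem{KM} B. Kruglikov and V. S. Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, arXiv:1510.01493.
\bibitem{Lio} R. Liouville, Sur les invariants de certaines \'equations diff\'erentielles et sur leurs applications, J. \'Ecole Polytech. 59 (1889), 7--76.
\bibitem{Th} G. Thompson, Killing tensors in spaces of constant curvature, J. Math. Phys. 27 (1986), 2693--2699.
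\end{thebibliography}

\end{document}
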